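\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ff}{\mathsf f}
\newcommand{\oW}{\overline W}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1}}

\begin{document}

\title[The exact wetting line for long-range Ising interfaces]{Interaction versus entropic repulsion for long-range Ising interfaces: the exact wetting line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Ising model with pair interaction $|x|^{-d-\alpha}$ in a half-space of $\Z^d$, $d\ge3$, next to a wall of frozen spins of value $h$. An interface is repelled from the wall by entropy, and it interacts with the wall through the tail of the potential. We determine the outcome exactly: wetting is complete if and only if $h$ is at least the spontaneous magnetization $m^*(\beta)$. This holds at every subcritical temperature when $1<\alpha<d$, and at low temperatures for every $\alpha>1$, including the van der Waals case $d=\alpha=3$. The transition is continuous, and the binding free energy vanishes with exponent $\alpha$, as predicted by the theory of critical wetting with long-range forces.
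\end{abstract}

\maketitle

\section{Introduction}

When two phases coexist next to a wall which prefers one of them, a film of the preferred phase covers the wall. The interface between this film and the bulk loses entropy when it approaches the wall, but it may also be attracted by it. If repulsion prevails, the film is infinitely thick (complete wetting). Otherwise the interface is pinned (partial wetting). Ioffe, Shlosman and Toninelli \cite{IST} proved that repulsion prevails for low temperature contours in two dimensions, provided that the interaction decays at a large enough exponential rate. They also showed that the answer is sensitive to this decay. Here we study the competition in three and more dimensions, for the interactions which govern wetting in real fluids: those which decay as a power.

For the planar nearest-neighbour Ising model the wetting line is known from the exact solution \cite{Ab}. In higher dimensions, Fr\"ohlich and Pfister \cite{FP} identified complete wetting with uniqueness of the half-space Gibbs state and gave bounds on the threshold. The low temperature phase diagram is studied in \cite{Ba,ADM}, and repulsion from a hard floor in \cite{CGL}. The wetting point of the low temperature SOS surface was identified by Lacoin \cite{La}. All these works concern short-range forces. We know of no three-dimensional spin model whose wetting line has been located exactly.

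For power-law forces there is a classical prediction \cite{DS,KM}. Replace each phase by its mean magnetization $\pm m^*$. A flat interface at distance $\ell$ from a wall of strength $h$ then has free energy per unit area
\begin{equation}\label{eq:V}
\text{const}+A\,(h-m^*)\,\ell^{1-\alpha}+B\,\ell^{-\alpha}+\dots,\qquad A>0 .
\end{equation}
If $B>0$, and if there is no deeper minimum at a microscopic distance, the transition is continuous and takes place at $h=m^*$. The binding free energy is then of order $(m^*-h)^\alpha$. Our main result (Theorem \ref{thm:main}) establishes this scenario.

There are two delicate points. First, a microscopic minimum has to be excluded, although \eqref{eq:V} carries no information at short distances. Second, \eqref{eq:V} ignores entropic repulsion, which is not always negligible: in two dimensions it is expected to defeat the attraction as soon as $\alpha>3$ \cite{LF}. We must therefore compute the free energy of a confined interface to a precision better than $\ell^{1-\alpha}$. This has to be done up to the critical temperature, where no expansion is available and the interface may be rough.

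The first point is the softer one. It is settled by a correlation inequality, which says that a piece of bulk repels the interface less than its mean field does. Most of the work concerns the second point. We prove a converse comparison, whose error is the response of the plus phase to a distant interface. We then bound this response. Gaussian domination in the directions parallel to the wall shows that the film is positively magnetized on mesoscopic scales. The tail of the interaction acts on such a film as a weak positive field, and the GHS inequality turns this field into a contraction.

\section{The Main Result}

\subsection{The model}
Fix $d\ge3$ and $\alpha>1$. Sites are written as $x=(u,z)\in\Z^{d-1}\times\Z$, and the sites with a given $z$ form a \emph{layer}. The couplings are $K_x=\beta|x|^{-d-\alpha}$, with $K_0=0$ and $|\cdot|$ the Euclidean norm. In a field $g$, a configuration of spins $\sigma_x=\pm1$ has weight
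\[
\exp\Big[\sum_{\{x,y\}}K_{x-y}\sigma_x\sigma_y+\sum_xg_x\sigma_x\Big].
\]
We assume throughout that $\beta>\beta_c$, so that the spontaneous magnetization $m^*=m^*(\beta)$ is positive. Put
\[
j(z)=\sum_uK_{(u,z)},\qquad W(z)=\sum_{k\ge z}j(k),\qquad U(N)=\sum_{z>N}W(z).
\]
For positive arguments these are of order $z^{-1-\alpha}$, $z^{-\alpha}$ and $N^{1-\alpha}$.

\subsection{The wall}
Freeze all spins in the layers $z\le0$ at the value $h\in[0,1]$. The half-space $z\ge1$ then feels the field $hW(z)$. Let $\mu_h^+$ and $\mu_h^-$ be its maximal and minimal Gibbs states, and define
\[
D_h(z)=\mu_h^+(\sigma_{(0,z)})-\mu_h^-(\sigma_{(0,z)}),\quad
\Theta(h)=\sum_{z\ge1}W(z)D_h(z),\quad \ff(h)=\int_h^1\Theta .
\]
The Gibbs state is unique if and only if $\Theta(h)=0$. As in \cite{FP}, this is what complete wetting means. The function $\ff$ is the binding free energy, that is, the defect in Antonov's rule; see \eqref{eq:Phi}.

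\begin{theorem}\label{thm:main}
Let $d\ge3$, $\alpha>1$ and $\beta>\beta_c$. Write $t=m^*-h$.
\begin{enumerate}
\item[(a)] If $h\ge m^*$, the Gibbs state is unique. If $h<m^*$, then $\ff(h)\le Ct^\alpha$.
\item[(b)] Assume one of the following, where $\beta_0$ is large enough:
\[
\mathrm{(H1)}\quad \alpha<d;\qquad\qquad \mathrm{(H2)}\quad\beta\ge\beta_0(d,\alpha).
\]
Then the Gibbs state is not unique for any $h<m^*$. Under \textup{(H2)}, $\ff(h)\ge ct^\alpha$. Under \textup{(H1)}, $\ff(h)\ge c(\delta)t^{\alpha+\delta}$ for every $\delta>0$.
\item[(c)] Under \textup{(H2)}, $\Theta$ has infinitely many jumps, which accumulate at $m^*$.
\end{enumerate}
\end{theorem}

In words, the wetting line is the curve $h=m^*(\beta)$, and the transition across it is continuous with exponent $\alpha$.

\subsection{Consequences and perspectives}
The function $m^*$ is monotone, tends to $1$ as $\beta\to\infty$, and tends to $0$ as $\beta\downarrow\beta_c$ \cite{ADS}. Under (H1), every wall with $0<h<1$ therefore has exactly one wetting temperature, and it lies strictly between $0$ and $T_c$. There is no re-entrance.

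Since $\Theta$ is non-increasing, $\ff(h)\le t\,\Theta(h)\le\ff(h-t)$ for small $t>0$. Hence $\Theta$ vanishes with exponent $\alpha-1$. In particular $n^{-1}\sum_{z\le n}D_h(z)\le C(nt)^{\alpha-1}$, so the film has thickness at least $c/t$. For van der Waals forces at low temperature we get $\ff\asymp t^3$. This is the surface specific heat exponent $-1$ of \cite{DS}. The jumps in (c) are layering transitions.

One range is left open. For $\alpha\ge d$ and $\beta_c<\beta<\beta_0$ we prove only part (a). The only missing ingredient there is Proposition \ref{prop:stab}.

\subsection{Organization of the paper}
Section \ref{sec:ref} restates the problem in terms of slabs, as Theorem \ref{thm:two}. Section \ref{sec:walls} compares a wall with a piece of bulk, in both directions. Section \ref{sec:two} proves Theorem \ref{thm:two} from these comparisons and from a stability estimate, Proposition \ref{prop:stab}. The latter is proved in Section \ref{sec:stab}, using the Gaussian bound of Section \ref{sec:gauss}.

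\smallskip\noindent\textbf{Notations for constants.}
Constants $c,C>0$ may change from line to line. They may depend on $d,\alpha,\beta$ and on the exponent $\epsilon$ fixed in Section \ref{sec:ref}, but not on the walls or on the size of the system. Constants denoted by $C_0$ depend on $d$ and $\alpha$ only.

\section{Reformulation of the Main Result}\label{sec:ref}

\subsection{Correlation inequalities}
We use the FKG and Griffiths inequalities freely. We need two more, valid for any finite Ising ferromagnet. The first is due to Lebowitz \cite{Le}, see also \cite{EM,FP}:
\begin{equation}\label{eq:L}
0\le\av{\sigma_x;\sigma_y}_g\le\av{\sigma_x;\sigma_y}_{g'}\qquad\text{whenever } g\ge|g'| .
\end{equation}
It has the following consequences.
\begin{enumerate}
\item[(L1)] For $b,e\ge0$, the difference $\av{\sigma_x}_{b+e}-\av{\sigma_x}_{b-e}\in[0,2]$ is non-increasing in $b$. This difference is the derivative of $\log Z(b+e)-\log Z(b-e)$ in $b_x$. In particular $D_h(z)$ and $\Theta(h)$ are non-increasing in $h$.
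\item[(L2)] (GHS) For $g\ge0$, each $\av{\sigma_y}_g$ is concave along non-negative directions. Hence $\lambda\sum_x\av{\sigma_x;\sigma_y}_g\le1$ if $g\ge\lambda>0$.
\end{enumerate}
The second is the inequality of Ding, Song and Sun \cite[Theorem 1.1]{DSS}. For every real field $g$ and every field $a\ge0$,
\begin{equation}\label{eq:DSS}
\av{\sigma_o}_{g+a}-\av{\sigma_o}_{g-a}\le2\av{\sigma_o}_a .
\end{equation}

\subsection{Slabs}
The slab of height $N$ consists of the layers $1,\dots,N$. Let $g$ be a field which depends on the layer only. Let $P_N(g)$ be the limit of $L^{1-d}\log Z$ over boxes with a base of side $L$. It does not depend on the lateral boundary conditions. Let $m_N(g;z)$ be the magnetization of layer $z$ in the maximal Gibbs state of the slab. The function $P_N$ is convex, and its right derivative in a direction $\gamma\ge0$ is $\sum_z\gamma(z)m_N(g;z)$.

A superscript $L$ refers to the slab whose base is the torus $\T_L=(\Z/L\Z)^{d-1}$, with $L$ even and with periodized couplings. Since $\sum|x|K_x<\infty$, we have $|P_N^L-P_N|\le CN/L$ uniformly in $g$. By convexity and FKG, for every constant $\eta>0$,
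\begin{equation}\label{eq:transfer}
\begin{split}
m_N^L(g;z)&\le m_N(g+\eta;z)+CN/(\eta L),\\
m_N(g;z)&\le m^L_N(g+\eta;z)+CN/(\eta L).
\end{split}
\end{equation}

An upper wall of value $k$ exerts the field $k\oW_N$, where $\oW_N(z)=W(N+1-z)$. For $e\ge0$ and $h,k\in[0,1]$ define
\begin{gather*}
F_N[b,e]=P_N(b+e)-P_N(b-e),\\
F_N(h,k)=F_N[hW,k\oW_N]+2hk\,U(N).
\end{gather*}
Thus $F_N(h,k)$ is the free energy of an interface between two walls. Its last term is the direct interaction of the walls. The function $F_N[b,e]$ is non-decreasing in $b$, with partial derivatives at most $2$. By reflection and spin flip, $F_N(h,k)=F_N(k,h)$. So $F_N(h,k)$ is non-decreasing and $C$-Lipschitz in both variables. By (L1), for $b,\gamma\ge0$,
\begin{equation}\label{eq:concave}
F_N[b+\gamma,e]\le F_N[b,e]+\sum_z\gamma(z)\big(m_N(b+e;z)-m_N(b-e;z)\big).
\end{equation}

We have $F_N(0,1)=0$. As $N\to\infty$, the extremal states of the slab with upper wall $\pm1$ converge monotonically to $\mu^\pm_h$. Integrating the derivative in $h$, we obtain
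\begin{equation}\label{eq:Phi}
\Phi(h):=\lim_{N\to\infty}F_N(h,1)=\int_0^h\Theta,\qquad \ff(h)=\tau-\Phi(h).
\end{equation}
Here $\tau:=\Phi(1)$ is the surface tension.

\subsection{The target bounds}
Under (H2) put $\epsilon=0$. Under (H1) fix any $\epsilon\in(0,\frac1{4\alpha})$. Set
\[
\rho(n)=n^{-\alpha+2\alpha\epsilon}.
\]

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item[(A)] For $h\le m^*$ we have $\tau\le\Phi(h)+Ct^\alpha$.
\item[(B)] Assume \textup{(H1)} or \textup{(H2)}. For every large $n$ there is $N\in[n,2n]$ such that, for all $h\in[0,1]$,
\[
\Phi(h)\le F_N(h,m^*)+C\rho(n)\quad\text{and}\quad F_N(m^*,m^*)\le\tau+C\rho(n).
\]
\end{enumerate}
\end{theorem}

Let us see how this implies parts (a) and (b) of Theorem \ref{thm:main}. By (A), $t\,\Theta(m^*)\le\ff(m^*-t)\le Ct^\alpha$. Letting $t\downarrow0$ gives $\Theta(m^*)=0$, and (a) follows from the monotonicity of $\Theta$.

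Next, $F_N(m^*,m^*)-F_N(h,m^*)\ge2t\,m^*U(N)$ for $h<m^*$. Hence (B) gives
\[
\ff(h)\ge c\,t\,n^{1-\alpha}-C\,n^{-\alpha+2\alpha\epsilon}.
\]
Choose $n$ so that $n^{1-2\alpha\epsilon}$ is a large multiple of $1/t$. Then
\[
\ff(h)\ge c\,t^{1+(\alpha-1)/(1-2\alpha\epsilon)}.
\]
This gives the lower bounds in (b). Since $\ff(h)>0$ forces $\Theta(h)>0$, it also gives non-uniqueness. Part (c) is proved in Subsection \ref{sub:low}.

\section{Comparison of walls}\label{sec:walls}

We first prove a general inequality. It implies that a wall of value $m^*$ is strictly more repulsive than the plus phase (Lemma \ref{lem:up}). We then show that the order is reversed once a summable field is added to the plus phase (Lemma \ref{lem:barrier}).

\subsection{A mean field inequality}
Consider a finite ferromagnet with couplings $K_{xy}\ge0$ and fields $g\ge0$. In its random-cluster representation, let $\iota_y$ be the indicator that $y$ is connected to the ghost vertex. Thus $\E\iota_y=\av{\sigma_y}$. Fix a set $S$ and a site $o\in S$. Let $\Psi(a)$ be the magnetization at $o$ of the model restricted to $S$, in the field $a\in\mathbb R^S$. For $x\in S$ put
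\[
A_x=g_x+\sum_{y\notin S}K_{xy}\iota_y,\qquad a_x=\operatorname{artanh}\E\tanh A_x .
\]
By concavity, $a_x\le\E A_x=g_x+\sum_{y\notin S}K_{xy}\av{\sigma_y}$.

\begin{proposition}\label{prop:mf}
$\av{\sigma_o}\le\Psi(a)$.
\end{proposition}

The bound $\av{\sigma_o}\le\Psi(\E A)$ is a nonlinear relative of the Simon--Lieb inequality \cite{Si,Li}. For $S=\{o\}$ it is the classical mean field bound \cite{Th}. The last step of the proof below is the comparison of associated variables in \cite{CV}.

\begin{proof}
Let $A+Z$ be the field on $S$ produced by $g$ and by the spins outside $S$. Then $\av{\sigma_o}=\E\Psi(A+Z)$. Given the random-cluster configuration, $A$ is fixed and $Z$ is symmetric. Since $\Psi$ is odd, \eqref{eq:DSS} gives
\[
\av{\sigma_o}=\tfrac12\E\big[\Psi(Z+A)-\Psi(Z-A)\big]\le\E\Psi(A).
\]
Let $\tilde\Psi(\theta)=\Psi(\operatorname{artanh}\theta)$ for $\theta\in[0,1)^S$. Its mixed second derivatives are non-positive by \eqref{eq:L}. As a function of one variable $\theta_x$ it is non-decreasing and of the form $(c_1+c_2\theta_x)/(1+c_3\theta_x)$ with $c_3\ge0$, hence concave. So every $\partial_x\tilde\Psi$ is non-increasing in all variables. With $T=\tanh A$ and $\bar T=\E T$,
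\[
\tilde\Psi(T)-\tilde\Psi(\bar T)=\sum_{x\in S}(T_x-\bar T_x)\int_0^1\partial_x\tilde\Psi\big(\bar T+s(T-\bar T)\big)\,ds .
\]
In each term the first factor is centred and increasing in the random-cluster configuration, and the second is decreasing. By FKG the expectation is non-positive.
\end{proof}

Apply the proposition in a large box with plus boundary conditions, and let the box grow. We obtain:
\begin{equation}\label{eq:frozen}
\begin{minipage}{0.85\textwidth}\itshape
If all spins outside a finite set $S\subset\Z^d$ are frozen at the value $m^*$, then the magnetization is at least $m^*$ everywhere in $S$.
\end{minipage}
\end{equation}

\subsection{Replacing the bulk by a wall}
Let $v(n,n')$ be the magnetization of a layer at distances $n$ and $n'$ from two walls of value $1$. That is, $v(n,n')=m_M(W+\oW_M;n)$ with $M=n+n'-1$. It is symmetric and non-increasing in both variables. The numbers $h_N:=v(N,N)$ decrease to $m^*$.

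\begin{lemma}\label{lem:up}
There is $\delta_0>0$ such that, for all $N\ge1$ and $k\in[0,1]$,
\[
\Phi(k)\le F_N[h_NW-\delta_0\one_{\{z=1\}},\,k\oW_N]+2h_NkU(N)\le F_N(k,h_N).
\]
\end{lemma}

\begin{proof}
The second inequality follows from monotonicity and symmetry. For the first, take a box of base side $L$ and height $M=N+p$, with free lateral boundary conditions and with the field $W$. Represent the upper wall by one extra spin $\sigma_o$, coupled with strength $k\oW_M(z)$ to every site of layer $z$. Then
\begin{equation}\label{eq:odds}
\lim_{L\to\infty}L^{1-d}\log\frac{1+\av{\sigma_o}}{1-\av{\sigma_o}}=F_M[W,k\oW_M],
\end{equation}
and the right hand side tends to $\Phi(k)$ as $p\to\infty$.

Apply Proposition \ref{prop:mf}, with $S$ made of $o$ and the top $N$ layers. By Griffiths' inequality, $\av{\sigma_y}\le h_N$ for $y$ in the layers $N,\dots,p$. The lower wall and the layers below $N$ contribute $o(1)L^{d-1}$ to $\sum_{x\in S}\E A_x$ as $p\to\infty$. Up to these contributions,
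\[
\E A_x\le h_NW(z)\ \text{ in the $z$-th layer of $S$},\qquad \E A_o\le L^{d-1}h_Nk\,U(N).
\]

It remains to gain $\delta_0$ when $x$ is in the first layer of $S$. Let $y$ be the site just below $x$, so that $K_{x-y}=\beta$. If $\av{\sigma_y}\le m^*/2$, the bound on $\E A_x$ improves by $\beta m^*/2$. Otherwise $\E A_x\ge\beta m^*/2$. Moreover $\av{\sigma_y}\le\tanh\sum_xK_x<1$, so by FKG
\[
\operatorname{Var}A_x\ge\beta^2\operatorname{Var}\iota_y\ge c .
\]
Since $0\le A_x\le W(1)$, strict concavity gives $\E\tanh A_x\le\tanh(\E A_x)-c$. Hence $a_x\le\E A_x-c$. Insert these bounds in \eqref{eq:odds} and let $p\to\infty$.
\end{proof}

\subsection{The converse comparison}
For $p\ge1$ define the \emph{barrier} field
\[
\gamma_p(z)=W(p+1-z)\one_{\{z\le p\}} .
\]
It bounds, in absolute value, the field which everything above layer $p$ exerts on a layer $z\le p$.

\begin{lemma}\label{lem:barrier}
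For $1\le p<M$,
\[
F_{M-p}(m^*,m^*)\le F_M[m^*W+2\gamma_p,\,m^*\oW_M]+2(m^*)^2U(M).
\]
\end{lemma}

\begin{proof}
Use the representation \eqref{eq:odds}, now with $k=m^*$, with the field $m^*W+2\gamma_p$, and with plus lateral boundary conditions. Let $O$ be the part of the box in the layers $1,\dots,p$. Let $\xi$ denote the remaining spins, including $\sigma_o$, and let $G(\xi)$ be the logarithm of the partition function of $O$ given $\xi$.

Allow the entries of $\xi$ to take any values in $[-1,1]$. Because of the term $2\gamma_p$, the field on $O$ is always at least the field of spins frozen at $m^*$ outside $O$. By \eqref{eq:frozen}, the conditional magnetization in $O$ is at least $m^*$. Therefore
\[
G(\xi)-m^*\sum_x\xi_x\sum_{y\in O}K_{xy}
\]
is non-decreasing in $\xi$. Here $K_{xy}$ is the coupling between $x$ and $y$, also for $x=o$. By FKG, replacing $G$ with the linear term lowers $\av{\sigma_o}$. Up to lateral boundary terms, the resulting system is the slab of height $M-p$ with lower wall $m^*$. In it, $\sigma_o$ feels the field $L^{d-1}(m^*)^2\big(U(M-p)-U(M)\big)$. The claim follows.
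\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Claim (A) follows from Lemma \ref{lem:up} alone. Claim (B) relies on Proposition \ref{prop:stab}, whose proof is deferred to Section \ref{sec:stab}.

\subsection{Claim (A)}
Lemma \ref{lem:up} with $k=1$ gives, as $N\to\infty$,
\[
\tau\le F_N[m^*W-\delta_0\one_{\{z=1\}},\oW_N]+o(1).
\]
We first spread the gain $\delta_0$ over all layers. For a bounded field $b$, put
\[
D(z)=m^L_N(b+\oW_N;z)-m^L_N(b-\oW_N;z).
\]
Couple the two measures monotonically, and let $H\ge H'$ be the local fields at a site of the first layer. They are bounded, so
\[
D(1)=\E[\tanh H-\tanh H']\ge c\,\E[H-H']\ge c\sum_{z\ge2}j(z-1)D(z).
\]
Hence $\delta_1\sum_{z\ge1}j(z)D(z)\le\delta_0D(1)$ for some constant $\delta_1\in(0,1)$. It follows that $F_N[b,\oW_N]$ does not decrease as $b$ moves linearly from $m^*W-\delta_0\one_{\{z=1\}}$ to $m^*W-\delta_1j$.

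Finally $W(z)\le Czj(z)$, so that
\[
m^*W-\delta_1j\le hW+tW\one_{\{z>c/t\}} .
\]
Letting $N\to\infty$, we get $\tau\le\Phi(h)+2t\sum_{z>c/t}W(z)\le\Phi(h)+Ct^\alpha$. \qed

\smallskip
Part (a) of Theorem \ref{thm:main} is now proved, and we may use it below.

\subsection{Claim (B)}
Put $\eta_N=N^{-3\alpha}$. The next proposition says that $N$ layers of non-negative magnetization screen whatever lies above them.

\begin{proposition}\label{prop:stab}
Assume \textup{(H1)} or \textup{(H2)}. Let $h\in[m^*,1]$, $k\in[-1,1]$ and $N\le M\le2N$. Put $g=hW+\oW_N$ and $g'=hW+k\oW_M$. Suppose that $m^L_M(g';z)\ge0$ for all $z\le N$ and all even $L$. Then, for $N$ large,
\[
\sum_{z\le5N/6}\big(m_N(g;z)-m_M(g'+\eta_N;z)\big)_+\le CN\rho(N).
\]
\end{proposition}

By (L2), adding $\eta_N$ to a field which is at least $cN^{-\alpha}$ changes the magnetization by at most $CN^{-2\alpha}$. We use this below without further comment.

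\step{1} (The first inequality in (B).)
Apply Proposition \ref{prop:stab} with $h=k=1$, $N=3n$ and $M=5n$. There is $z\in(2n,5n/2]$ such that
\[
v(z,n)-v(z,2n)\le v(z,3n+1-z)-v(z,5n+1-z)\le C\rho(n).
\]
Moving a wall of value $1$ inwards amounts to adding an infinite field. So, by \eqref{eq:L}, the left hand side is non-decreasing in $z$. Therefore
\[
h_n-h_{2n}=[v(n,n)-v(n,2n)]+[v(2n,n)-v(2n,2n)]\le C\rho(n).
\]
Summing over dyadic scales gives $h_n-m^*\le C\rho(n)$. By Lemma \ref{lem:up}, for every large $N$,
\[
\Phi(h)\le F_N(h,h_N)\le F_N(h,m^*)+C\rho(N).
\]

\step{2} (Reflection.)
Let $M=2N$, $b=m^*W$ and $e=m^*\oW_M$. The field $g'=b-e$ is antisymmetric under the reflection $x\mapsto x^*$ in the middle of the slab, and it is non-negative in the lower half. We claim that $m^L_M(g';z)\ge0$ for $z\le N$. The argument is that of \cite{MM}.

For $x$ in the lower half put $s_x=(\sigma_x-\sigma_{x^*})/2$ and $q_x=(\sigma_x+\sigma_{x^*})/2$. The variables $s$ have couplings $2(K_{x-y}-K_{x-y^*})\ge0$ and field $2g'\ge0$. The variables $q$ have non-negative couplings and no field. The single-site weights are even in each of $s_x$ and $q_x$. Hence $\av{s_x}\ge0$ and $\av{q_x}=0$, which proves the claim.

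\step{3} (The second inequality in (B).)
Let
\[
D(z)=m_M(b+\eta_N+e;z)-m_M(b+\eta_N-e;z)\ge0 .
\]
For $z\le N$, the first term is at most $m_N(m^*W+\oW_N+\eta_N;z)$ by FKG. So Step 2 and Proposition \ref{prop:stab} give $\sum_{z\le N/2}D(z)\le CN\rho(N)$. Since $W$ is summable, averaging over $p$ yields an even $p\in[N/4,N/2]$ with $\sum_z\gamma_p(z)D(z)\le C\rho(N)$. By Lemma \ref{lem:barrier} and \eqref{eq:concave},
\begin{align*}
F_{M-p}(m^*,m^*)&\le F_M(m^*,m^*)+2M\eta_N+2\sum_z\gamma_p(z)D(z)\\
&\le F_M(m^*,m^*)+C\rho(M).
\end{align*}
Note that $M-p$ is even and lies in $[\frac34M,\frac78M]$.

Given $n$, start from an even $M_0\ge 2n$ so large that
\[
F_{M_0}(m^*,m^*)\le F_{M_0}(1,1)\le\tau+\rho(n).
\]
Apply the previous step repeatedly, until the height falls in $[n,2n]$. The errors form a geometric series whose sum is at most $C\rho(n)$. \qed

\section{Gaussian domination parallel to the wall}\label{sec:gauss}

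The wall does not break the horizontal symmetries, so reflection positivity \cite{FILS} is available in these directions. This observation was applied to interfaces by Shlosman and Vignaud \cite{SV}. A \emph{horizontal bond} $\mathsf b$ is a pair of nearest neighbours in one layer, and $\nabla_{\mathsf b}\sigma$ is the difference of their spins.

\begin{lemma}\label{lem:gauss}
Consider a slab with base $\T_L$, in any field which depends on the layer only. For every real function $f$ on horizontal bonds,
\[
\Big\langle\exp\sum_{\mathsf b}f_{\mathsf b}\nabla_{\mathsf b}\sigma\Big\rangle\le\exp\Big[\frac{C_0}\beta\sum_{\mathsf b}f_{\mathsf b}^2\Big].
\]
\end{lemma}

\begin{proof}
Regard each column $S_u=(\sigma_{(u,z)})_z$ as a vector spin. Let $\mathbf K_{u-u'}$ be the symmetric matrix of couplings between two distinct columns. The measure is proportional to $e^{-Q(S)}\prod_u\nu(dS_u)$, where $\nu$ does not depend on $u$ and
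\[
Q(S)=\tfrac12\sum_{\{u,u'\}}(S_u-S_{u'})\cdot\mathbf K_{u-u'}(S_u-S_{u'}).
\]
For $u\ne0$ the function $z\mapsto(|u|^2+z^2)^{-(d+\alpha)/2}$ is a positive mixture of Gaussians, so its Fourier series is strictly positive. Hence all the matrices $\mathbf K_u$ are positive, and
\begin{equation}\label{eq:Q}
Q(S)\ge\frac\beta{C_0}\sum_{\mathsf b}(\nabla_{\mathsf b}S)^2\qquad\text{for all real } S .
\end{equation}

The kernel $|x|^{-d-\alpha}$ is a positive mixture of Yukawa potentials. It is therefore reflection positive with respect to vertical planes between sites, also after periodization \cite{FILS}. So $Z(\psi)=\int e^{-Q(S-\psi)}\prod_u\nu(dS_u)$ satisfies $Z(\psi)^2\le Z(\psi^+)Z(\psi^-)$, where $\psi^\pm$ are the two symmetrizations of $\psi$ in such a plane. By \eqref{eq:Q}, $Z$ attains its maximum. A maximizer with the fewest pairs of unequal neighbouring columns must be constant in $u$. Thus $Z(\psi)\le Z(0)$, that is,
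\[
\av{e^{2Q(S,\psi)}}\le e^{Q(\psi)},
\]
where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. By \eqref{eq:Q} and duality, $\sum f_{\mathsf b}\nabla_{\mathsf b}S=2Q(S,\psi)$ for some $\psi$ with $Q(\psi)\le C_0\beta^{-1}\sum f_{\mathsf b}^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:stab}}\label{sec:stab}

At low temperatures, Lemma \ref{lem:gauss} replaces the usual analysis of a rigid interface by a Peierls bound in each layer. For $\alpha<d$ it yields concentration of block averages at all temperatures.

\subsection{Low temperatures}\label{sub:low}
Assume (H2). Let $E$ be a set of horizontal bonds. Apply Lemma \ref{lem:gauss} with $f=\pm\beta/C_0$ on $E$, and sum over the signs. We get
\begin{equation}\label{eq:peierls}
\mathbb P(\nabla_{\mathsf b}\sigma\ne0\text{ for all }\mathsf b\in E)\le\big(2e^{-\beta/C_0}\big)^{|E|}.
\end{equation}
By FKG, the Gibbs state of an infinite slab in the field $g+\eta$ is unique for all but countably many constants $\eta$. Hence the maximal and minimal states of slabs are limits of periodic measures, and so are the states $\mu_h^\pm$. All of them satisfy \eqref{eq:peierls} and are tail trivial.

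By the Peierls argument, in each of these states every layer has a deterministic sign. Its magnetization has this sign and has absolute value at least $1/2$. The connected components of the opposite sign within the layer are finite. We call them \emph{holes}.

\begin{lemma}\label{lem:low}
Let $\mu,\mu'$ be two such states, with the same lower wall, and with upper walls (if any) above layer $N$ and of values in $[-1,1]$. Suppose that the layers $1,\dots,N$ are plus in both. Then $\mu(\sigma_x)-\mu'(\sigma_x)\le C\oW_N(z)$ for $x=(u,z)$ with $z\le N$.
\end{lemma}

\begin{proof}
We use a disagreement argument in the spirit of \cite{BM}. Take independent samples $\sigma,\sigma'$. Let $\Lambda$ be a large box made of the layers $1,\dots,N$. Condition on both samples outside $\Lambda$, and on $\sigma+\sigma'$ inside. On the set where the samples disagree, $q=(\sigma-\sigma')/2$ is then an Ising model with couplings $2K$. Its field is at most $2\oW_N$, apart from the contribution of the disagreeing sites of these layers outside $\Lambda$.

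Consider independent percolation on the disagreement set in the layers $1,\dots,N$. Open the edge $\{y,y'\}$ with probability $1\wedge4K_{y-y'}$, and join a site of layer $z$ to a ghost with probability $1\wedge4\oW_N(z)$. By the random-cluster representation, the conditional mean of $q_x$ is at most the probability that $x$ is connected to the ghost or to the complement of $\Lambda$.

Each disagreeing site lies in a hole of exactly one of the two samples. After erasing loops, a connection gives a sequence of distinct holes joined by distinct open edges. Distinct holes of one sample have disjoint outer boundaries. There are at most $C_0^n$ outer boundaries with $n$ bonds around a given site, and each encloses at most $C_0n^2$ sites. Put
\[
w=2\sum_{n\ge1}C_0n^2\big(2C_0e^{-\beta/C_0}\big)^n ,
\]
and let $\mathbf j$ be the matrix $\big(j(|z-z'|)\big)_{z,z'\le N}$. By \eqref{eq:peierls} and a union bound, the probability of a connection to the ghost is at most
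\[
\sum_{i\ge0}\big[(4w\mathbf j)^i\,4w\oW_N\big](z).
\]
We have $\mathbf j\oW_N\le C_0\beta\oW_N$. To see this, split the sum over $z'$ according to whether $N+1-z'$ exceeds $(N+1-z)/2$. Since $\beta w\to0$ as $\beta\to\infty$, the series is at most $C\oW_N(z)$. The same count shows that the cluster of $x$ has finite mean size. So the probability of leaving $\Lambda$ vanishes as $\Lambda$ grows.
\end{proof}

In the setting of Proposition \ref{prop:stab}, the magnetizations $m_N(g;z)$ and $m_M(g';z)$ are non-negative for $z\le N$; for the latter use \eqref{eq:transfer}. So these layers are plus. Lemma \ref{lem:low} bounds each term of the sum by $CN^{-\alpha}$, which proves the proposition under (H2). \qed

\begin{proof}[Proof of Theorem \ref{thm:main}\,(c)]
Let $0<h<m^*$. All layers are plus in $\mu_h^+$. If they were all plus in $\mu_h^-$, Lemma \ref{lem:low} with $N\to\infty$ would give $D_h\equiv0$, contrary to (b). So some layer $z$ is minus. As $h'\uparrow m^*$ we have $\Theta(h')\to0$, so this layer eventually becomes plus in $\mu_{h'}^-$. Its magnetization therefore jumps at some $h'\in[h,m^*)$. Its magnetization under $\mu^+_{h'}$ is continuous, by (L2). Hence $D_{h'}(z)$ jumps, and so does $\Theta$, since all its terms are monotone.
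\end{proof}

\subsection{All temperatures}
Assume (H1), and put $a=(m^*)^2/4$. The spontaneous magnetization is continuous on $(\beta_c,\infty)$ for every translation invariant, summable and irreducible ferromagnetic interaction on $\Z^d$ \cite{Ra}. So we can fix $\zeta\in(0,1)$ with
\[
m_\zeta:=m^*\big((1-\zeta)\beta\big)\ge m^*-a/5 .
\]
Note that $m_\zeta^2>3.6\,a$. For an integer $r$ put $\kappa_r=\zeta\beta(\sqrt d\,r)^{-d-\alpha}$. If we subtract $\kappa_r$ from the couplings inside disjoint cubes of side $r$, what remains is at least $(1-\zeta)K$.

Choose integers
\[
r\asymp N^{\epsilon/(2\alpha)},\qquad R\asymp N^\epsilon,\qquad\Delta\asymp N^{1-\epsilon},\qquad L\asymp N^{10\alpha},
\]
such that $r$ divides $R$, and $2R$ divides $\Delta$ and $L$. Let $N_0$ be the largest multiple of $R$ not exceeding $N$. Tile $\T_L\times[1,N_0]$ by cubes of side $R$, called \emph{blocks}. Let $K'$ be the couplings obtained by subtracting $\kappa:=\kappa_R$ inside each block. Put
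\[
\lambda=a\kappa R^d\asymp R^{-\alpha}.
\]

Let $\bar\sigma_z$ be the average spin in layer $z$. The derivative of $\sum_zm^L_M(g'+\eta;z)$ in $\eta$ is $L^{d-1}\operatorname{Var}\sum_z\bar\sigma_z$, and its integral is at most $2M$. All covariances are non-negative. So there is $\eta\in[\eta_N/4,\eta_N/2]$ such that, in the field $g'+\eta$,
\begin{equation}\label{eq:var}
\operatorname{Var}\bar\sigma_z\le1/L\qquad\text{for all } z .
\end{equation}
Let $\mu$ and $\mu'$ be the periodic measures on the slabs of heights $N$ and $M$, in the fields $g+\eta$ and $g'+\eta$. By FKG, $\mu$ dominates $\mu'$ on the layers $1,\dots,N$. Let $D(z)\ge0$ be the difference of their magnetizations, and let $\Sigma(n)=\sum_{z\le n}D(z)$. By \eqref{eq:transfer} it suffices to prove that
\begin{equation}\label{eq:goal}
\Sigma(5N/6)\le CN\rho(N).
\end{equation}

\step{1} (Block averages are positive.)
For a cube $B$, let $X_B$ be its average spin, and let $\bar X_B$ be the average spin of the layers which it meets. We claim that
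\begin{equation}\label{eq:good}
\mu'(X_B\ge2a\text{ for all blocks }B)\ge1-N^{-2\alpha}.
\end{equation}

Let $B$ have side $l\in\{r,R\}$. In each of its layers, $X_B-\bar X_B$ tests $\sigma$ against $l^{-1}$ times a probability measure minus the uniform measure. The Green function of $\T_L$ is bounded by $C\log L$, because $d-1\ge2$. So $X_B-\bar X_B=\sum f_{\mathsf b}\nabla_{\mathsf b}\sigma$ with $\sum f_{\mathsf b}^2\le Cl^{-1}\log L$. By Lemma \ref{lem:gauss},
\begin{equation}\label{eq:conc}
\mu'(|X_B-\bar X_B|>s)\le2\exp(-cs^2l/\log L).
\end{equation}
In view of \eqref{eq:var} and \eqref{eq:conc}, it is enough to show that $\mu'(X_B)\ge3a$ for every block.

Let $V$ be the union of the $R$ layers which meet a given block. Tile $V$ by cubes $B'$ of side $r$, and put
\[
\mathcal K=\tfrac12\kappa_rr^{2d}\sum_{B'}X_{B'}^2 .
\]
Up to a constant, $\mathcal K$ is a part of the interaction. Condition on the spins outside $V$. Let $Z_1$ be the partition function of $V$, and let $Z_0$ be the one with $\mathcal K$ subtracted from the exponent. By Jensen's inequality, the conditional mean of $\mathcal K$ is at least $\log(Z_1/Z_0)$.

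Now cut the torus open, remove the external field, and surround $V$ with plus spins. This changes $\log Z_0$ and $\log Z_1$ by at most $CL^{d-1}$. For the new partition functions, Jensen's inequality bounds $\log(Z_1/Z_0)$ from below by the mean of $\mathcal K$ in the system without $\mathcal K$. That system has plus boundary conditions and couplings at least $(1-\zeta)K$, so its two-point function is at least $m_\zeta^2$.

The maximal value of $\mathcal K$ is of order $r^{-\alpha}RL^{d-1}$, which is much larger than $L^{d-1}$. Hence the average over $B'$ of $\mu'(X_{B'}^2)$ is at least $m_\zeta^2-o(1)$. By \eqref{eq:var} and \eqref{eq:conc}, the variance of $X_{B'}$ is $o(1)$. By assumption $\mu'(X_{B'})\ge0$. Therefore
\[
\mu'(X_{B'})\ge\mu'(X_{B'})^2\ge\mu'(X_{B'}^2)-o(1).
\]
Averaging over $B'$ gives $\mu'(X_B)\ge3a$, and \eqref{eq:good} follows.

\step{2} (A bound on the susceptibility.)
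Let $n\in[N/2,N_0]$ be a multiple of $R$. Write $\av\cdot^\pm_\psi$ for the measure on $\T_L\times[1,n]$ with couplings $K'$ and field $\psi\pm\oW_n$. We claim that, for $N$ large and for all $y$,
\begin{equation}\label{eq:chi}
\kappa R^d\sum_x\av{\sigma_x;\sigma_y}^+_{hW+\lambda}\le\tfrac12 .
\end{equation}
By (L2), the left hand side is at most
\[
\tfrac2a\big(\av{\sigma_y}^+_{hW+\lambda}-\av{\sigma_y}^+_{hW+\lambda/2}\big).
\]
It suffices to show that the limit superior of the bracket is at most $a/5$, along any sequence with $N\to\infty$. We may assume that $h$ converges, and that the distance from $y$ to the walls is constant or diverges. Note that $\lambda\to0$ and $\sup_x\sum_y|K'_{xy}-K_{xy}|\to0$, where $K_{xy}$ is the periodized coupling.

If the distance is constant, all local limits are half-space Gibbs states with a wall of value at least $m^*$. By Theorem \ref{thm:main}\,(a), the two terms have the same limit.

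If the distance diverges, all local limits are Gibbs states on $\Z^d$ in zero field. So the first term is at most $m^*+o(1)$. In the second term, lower the couplings to $(1-\zeta)K$. By \eqref{eq:frozen} at inverse temperature $(1-\zeta)\beta$, the maximal state of the infinite slab has magnetization at least $m_\zeta$. By \eqref{eq:transfer}, the second term is at least $m_\zeta-CN/(\lambda L)$. Since $m^*-m_\zeta\le a/5$, this proves \eqref{eq:chi}.

\step{3} (Screening by a weak field.)
For $\psi\ge0$, let $\hat D_\psi(z)$ be the average over layer $z$ of $\av{\sigma_x}^+_\psi-\av{\sigma_x}^-_\psi$. We claim that
\begin{equation}\label{eq:screen}
\sum_{z\le n-\Delta}\hat D_\lambda(z)\le C\lambda^{-1}\Delta^{1-\alpha}.
\end{equation}
Let $\hat F(\psi)$ be $L^{1-d}$ times the logarithm of the ratio of the two partition functions. Put $I=\lceil2\alpha\rceil+2$ and $\lambda_1=\lambda/I$. For $1\le i<I$ put $\psi=i\lambda_1$. By (L1), for any $p<n$,
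\begin{equation}\label{eq:cacc}
\begin{split}
\lambda_1\sum_{z\le p}\hat D_{\psi+\lambda_1}(z)&\le\hat F(\psi+\gamma_p+\lambda_1\one_{\{z\le p\}})-\hat F(\psi)\\
&\le\sum_{z\le p}\gamma_p(z)\hat D_\psi(z)+\lambda_1\sum_{z\le p}\hat D_{\psi+\gamma_p}(z).
\end{split}
\end{equation}

To bound the last sum, couple the measures $\av\cdot^\pm_{\psi+\gamma_p}$ monotonically, and condition on the spins above layer $p$. The two conditional fields on the layers $z\le p$ are ordered. Because of the barrier, both are at least $\lambda_1$. By (L2), $\lambda_1$ times the total difference of the magnetizations is at most the total difference of the fields. Taking expectations, and using $\hat D_{\psi+\gamma_p}\le\hat D_\psi$, we get
\begin{equation}\label{eq:cacc2}
\lambda_1\sum_{z\le p}\hat D_{\psi+\gamma_p}(z)\le\sum_{z>p}W(z-p)\hat D_\psi(z)+2\sum_{z\le p}\oW_n(z).
\end{equation}

Put $\Delta'=\lfloor\Delta/(2I)\rfloor$, $p_i=n-2i\Delta'$ and $S_i=\sum_{z\le p_i}\hat D_{i\lambda_1}(z)$. Insert \eqref{eq:cacc2} in \eqref{eq:cacc}, and average over $p\in(p_{i+1},p_{i+1}+\Delta']$. The layers above $p_i$, and the upper wall, are at distance at least $\Delta'$ from $p$. Therefore
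\[
\lambda_1S_{i+1}\le CS_i/\Delta+C\Delta^{1-\alpha}.
\]
Here $S_1\le2N$ and $\lambda\Delta\ge N^{1/2}$. After $I-1\ge2\alpha+1$ iterations we obtain $S_I\le C\lambda^{-1}\Delta^{1-\alpha}$, which implies \eqref{eq:screen}.

\step{4} (Recursion.)
Sample $\sigma\sim\mu$ and $\sigma'\sim\mu'$ with $\sigma\ge\sigma'$ on the layers $1,\dots,N$. Let $\xi_B$ be independent standard Gaussian variables, one for each block. On the block $B$ define the fields
\[
\phi=\kappa\sum_{y\in B}\sigma_y+\sqrt\kappa\,\xi_B,\qquad\phi'=\kappa\sum_{y\in B}\sigma'_y+\sqrt\kappa\,\xi_B .
\]
This is the Hubbard--Stratonovich transformation. Given $\phi$, the spins $\sigma$ form an Ising model with couplings $K'$ and with the additional field $\phi$. The same holds for $\sigma'$ given $\phi'$. Clearly $\phi\ge\phi'$, and
\begin{equation}\label{eq:phidiff}
L^{1-d}\sum_{y\in\T_L\times[1,n]}\E(\phi_y-\phi'_y)=\kappa R^d\,\Sigma(n).
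\end{equation}

Now $\lambda/\sqrt\kappa\asymp R^{(d-\alpha)/2}$ is a positive power of $N$. This is the only place where $\alpha<d$ is used. Together with \eqref{eq:good}, it shows that the event $\mathcal G=\{\phi'\ge\lambda\text{ on all blocks}\}$ has probability at least $1-2N^{-2\alpha}$.

Put $b=hW+\eta$. By FKG, for $x=(u,z)$ with $z\le n$,
\[
D(z)\le\E\big[\av{\sigma_x}^+_{b+\phi}-\av{\sigma_x}^+_{b+\phi'}\big]+\E\big[\av{\sigma_x}^+_{b+\phi'}-\av{\sigma_x}^-_{b+\phi'}\big].
\]
On $\mathcal G$, by \eqref{eq:L}, the first bracket is at most
\[
\sum_y\av{\sigma_x;\sigma_y}^+_{hW+\lambda}\,(\phi_y-\phi'_y).
\]
On $\mathcal G$, by (L1), the second bracket is at most $\av{\sigma_x}^+_\lambda-\av{\sigma_x}^-_\lambda$. Sum over $x$ in the layers $z\le n-\Delta$, and use \eqref{eq:chi}, \eqref{eq:phidiff} and \eqref{eq:screen}. We arrive at
\[
\Sigma(n-\Delta)\le\tfrac12\Sigma(n)+C\lambda^{-1}\Delta^{1-\alpha}+CN^{1-2\alpha}.
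\]

Start from $\Sigma(N_0)\le2N$. We can iterate this inequality $cN^\epsilon$ times before $n$ drops to $5N/6$. Hence
\[
\Sigma(5N/6)\le C\lambda^{-1}\Delta^{1-\alpha}\le CN^{1-\alpha+2\alpha\epsilon}.
\]
This is \eqref{eq:goal}. The proofs of Proposition \ref{prop:stab} and of Theorem \ref{thm:main} are complete. \qed

\end{document}
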